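\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand\bbR{\mathbb{R}}
\newcommand\bbS{\mathbb{S}}
\newcommand\cR{\mathcal{R}}
\newcommand\cRb{\overline{\mathcal{R}}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\av[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Second-order radiative transfer closure with determinant entropy
preserving realizability and hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
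We construct a quadrature-free closure for the second-order moment system of
radiative transfer that is realizable and hyperbolic at every interior state, in
three dimensions and in any dimension $d\geqslant2$. The closure requires the third
moments about a point $u$ of the unit ball to vanish. The flux is a polynomial in
the moments and $u$, and $u$ is obtained from one scalar algebraic equation. The
closure is rotationally invariant, has an explicit positive ansatz, and is globally
Lipschitz on the closed realizable cone. It is exact for isotropic radiation and for
any two crossing beams. The moment system is symmetric hyperbolic, its speeds are
below the speed of light, and its entropy is a power of a determinant. We also show
that it is the only Lorentz covariant closure of this order. For the scalar equation
we give an iteration whose error halves at each step, uniformly up to the boundary
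of the cone. A fully discrete scheme is proved to keep realizability and the entropy
inequality.
\end{abstract}

\section{Introduction}
\subsection{Background}

Radiation is described by its intensity $f(t,x,m)\geqslant0$, which depends on time,
position and the direction of flight $m\in\bbS^2$. Resolving the direction is
expensive, so large simulations usually evolve only a few angular moments. Denoting
the average over the sphere by $\av{\cdot}$, the first four moments are
\begin{equation}\label{moments}
E=\av{f},\quad F=\av{mf},\quad P=\av{m\otimes m\,f},\quad
Q=\av{m\otimes m\otimes m\,f}.
\end{equation}
The equation for each moment contains the next one. A closure expresses the highest
moment by the lower ones.

The standard first-order closure is the $M_1$ model
\cite{Levermore1984,Dubroca1999}, which gives $P$ as an explicit function of $E$ and
$F$. It is rotationally invariant. It is realizable, meaning that the closed moments
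belong to a nonnegative intensity. It is also hyperbolic and has an entropy. However,
$E$ and $F$ cannot distinguish two opposite beams from isotropic radiation, so
crossing beams collide in this model. Second order is the lowest order at which this
defect can be removed. One then evolves the nine independent components of $(E,F,P)$
and needs a formula for $Q$.

The maximum entropy principle \cite{Minerbo1978,Levermore1996,Hauck2011} supplies a
second-order closure, called $M_2$, with all the structural properties above. With
the Boltzmann or Bose--Einstein entropy, each evaluation requires a nine-dimensional
optimization whose objective is a non-elementary integral over the sphere. This
optimization degenerates near the boundary of the realizable set
\cite{Alldredge2012}, which is where beams lie.

It has remained open whether a second-order closure in three dimensions can avoid
this optimization and still be realizable and globally hyperbolic. Li and Li
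\cite{Li2020} remark that maximum entropy is perhaps the only known multidimensional
method with both properties. Abdelmalik, Cai and Pichard \cite{Abdelmalik2023} note
that no available technique combines low cost, capture of the isotropic and beam
regimes, exact symmetry and entropy dissipation. Recently, Gnedin and Katz
\cite{Gnedin2026} found that the direct second-order analogues of $M_1$, in which $Q$
depends only on $E$ and $F$, are unstable. They conclude that a stable local closure,
if there is one, has to depend on $P$ even near free streaming.

In this work we give a closure with all of these properties.

\subsection{Closure approaches}

Several ways of bypassing the $M_2$ optimization have been studied.
\begin{itemize}
\item Slab geometry. When the intensity depends on one angular variable, explicit
realizable closures are available \cite{Schneider2016,Alldredge2016}, and the $B_2$
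closure of \cite{Alldredge2016} is globally hyperbolic.
\item Extended quadrature. The three-dimensional $B_2$ model \cite{Li2020} has
explicit fluxes and is rotationally invariant. Positivity of its ansatz and
hyperbolicity are obtained only on parts of the realizable set.
\item Interpolation. The closures of \cite{Pichard2017,Sarr2020} approximate $M_2$ by
explicit formulas. We know of no proof that they are globally hyperbolic in three
dimensions.
\item Polynomial ansatz. The $P_N$ and $\varphi$-divergence closures
\cite{Abdelmalik2023} are symmetric hyperbolic and can be integrated exactly. Their
ansatz may be negative, and beams are only approximated.
\item Learned closures. Hyperbolicity can be built into a neural network
\cite{Huang2026,Kim2026}. These models prescribe coefficient matrices in a
quasilinear system, rather than the moments of a nonnegative intensity.
\end{itemize}

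Our closure is defined by one condition: there is a point $u$ such that the closed
moments satisfy
\begin{equation}\label{principle}
\av{(m-u)\otimes(m-u)\otimes(m-u)\,f}=0.
\end{equation}
Since $|m|=1$, the trace of \eqref{principle} involves only $E$, $F$ and $P$. It
determines $u$ as the minimizer of $\av{|m-u|^4f}$. The remaining components of
\eqref{principle} then determine $Q$. With $C=\av{(m-u)\otimes(m-u)f}$, the entropy
of the closed system in three dimensions is
\begin{equation}\label{H-intro}
H=\left(\frac{\det(3C)}{(1-|u|^2)^2}\right)^{1/5}.
\end{equation}
The central step is to identify this determinant with the maximum of $\av{f^{3/5}}$
under the nine moment constraints, and to find the maximizer explicitly.
Realizability and hyperbolicity follow from this identification.

We prove that the closure is globally Lipschitz (Theorem \ref{thm:lip}), realizable
(Theorem \ref{thm:ansatz}), and the only Lorentz covariant one (Theorem
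\ref{thm:lorentz}). The moment system is symmetric hyperbolic on the whole open
realizable cone (Theorem \ref{thm:hyp}). In the variables $(u,C)$, all the moments
and fluxes are rational functions. Recovering $u$ from the moments requires the
unique positive root of one scalar equation, as in relativistic fluid dynamics. This
equation has degree seven in three dimensions, and we do not claim a solution by
radicals. Theorem \ref{thm:iter} shows that its cost is bounded uniformly over all
states.

Some ingredients have well-known precedents. Vanishing third central moments and a
determinant entropy characterize the Gaussian closure of gas dynamics, and the
passage from an entropy principle to symmetric hyperbolicity is standard
\cite{Levermore1996}. On the sphere, the mean cannot in general serve as $u$, because
of the trace constraint. Determinants of covariance matrices were proposed by Xu
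\cite{Xu2020} as elementary substitutes for the maximum entropy of orientational
distributions. That negative powers of quadratic forms maximize power entropies is
known in Euclidean space \cite{Lutwak2004}. For $u=0$ our ansatz is a power of the
angular central Gaussian density \cite{Tyler1987}; see \cite{Kato2015} for a related
M\"obius invariant family. The covariance argument extends Levermore's derivation of
$M_1$ \cite{Levermore1984} by one order.

\subsection{Outline}

Sec.~\ref{sec:closure} defines the closure and derives its ansatz, entropy and
symmetry. The moment system is analyzed in Sec.~\ref{sec:system}.
Sec.~\ref{sec:numerical} treats the evaluation of the closure and the discretization.
Sec.~\ref{sec:examples} works out crossing beams, slab geometry and wave speeds, and
Sec.~\ref{sec:conclusion} concludes. The integrals over the sphere are computed in
the Appendix.

\section{Closure and determinant entropy}\label{sec:closure}
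\subsection{Notations}

We work in dimension $d\geqslant2$, with $m\in\bbS^{d-1}$ and $\av{1}=1$. Repeated
indices are summed, and $I$ is the identity matrix. Because $E=\tr P$, the
independent moments are
\[
W=(F,P)=\av{bf},\qquad b(m)=(m,\,m\otimes m).
\]
They belong to the Euclidean space $V=\bbR^d\times\mathrm{Sym}(d)$, of dimension nine
when $d=3$. On the sphere, each polynomial of degree at most two equals
$\alpha\cdot b$ for exactly one $\alpha\in V$. Define the open convex cone
\begin{equation}
\cR=\left\{W\in V\;\middle|\;
\begin{pmatrix}E&F^t\\F&P\end{pmatrix}\text{ is positive definite}\right\}.
\end{equation}
Its closure $\cRb$ is given by positive semidefiniteness. The moments of a
nonnegative measure lie in $\cRb$. The moments of a nonzero nonnegative integrable
function lie in $\cR$, since a nonzero affine function vanishes only on a null subset
of the sphere. Kershaw \cite{Kershaw1976} showed that every point of $\cRb$ comes
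from a nonnegative measure. This will also follow from Theorem \ref{thm:ansatz}.

For $W\in\cRb\setminus\{0\}$ we have $E>0$, and we set
\begin{equation}
v=\frac FE,\qquad \Sigma=\frac PE-v\otimes v\geqslant0,\qquad
\sigma=\tr\Sigma=1-|v|^2 .
\end{equation}
Then $W\in\cR$ if and only if $\Sigma>0$. The states with $\sigma=0$ are the single
beams.

A \emph{closure} assigns to each $W\in\cR$ a symmetric third-order tensor $Q$ with
\begin{equation}\label{trace}
Q_{ijj}=F_i .
\end{equation}
It is \emph{realizable} if $(W,Q)$ are always the moments of a nonnegative measure.

\subsection{The center and the closure}

For $u\in\bbR^d$, the first and second moments about $u$ are
\begin{equation}\label{gC}
g=F-Eu,\qquad C=P-F\otimes u-u\otimes F+E\,u\otimes u .
\end{equation}
Expanding \eqref{principle}, we see that the third moments about $u$ vanish exactly
when $Q=Q^u$, where
\begin{equation}\label{Qu}
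Q^u_{ijk}=u_iP_{jk}+u_jP_{ik}+u_kP_{ij}
-u_iu_jF_k-u_iu_kF_j-u_ju_kF_i+Eu_iu_ju_k .
\end{equation}

\begin{proposition}\label{prop:center}
For each $W\in\cRb\setminus\{0\}$, there is exactly one $u=u(W)\in\bbR^d$ for which
$Q^u$ satisfies \eqref{trace}. It has the following properties.
\begin{enumerate}[(i)]
\item If $\sigma=0$, then $u=v$. If $\sigma>0$, then
\begin{equation}\label{u-r}
u=r(rI+2\Sigma)^{-1}v,
\end{equation}
where $r$ is the unique positive solution of
\begin{equation}\label{secular}
r=\psi(r),\qquad \psi(r)=\sigma+\big|2(rI+2\Sigma)^{-1}\Sigma v\big|^2 .
\end{equation}
In particular, $|u|\leqslant|v|$.
\item The map $W\mapsto u$ is continuous. It is analytic in a neighborhood in $V$ of
each state with $\sigma>0$.
\item If $W\in\cR$, then $|u|<1$ and $C>0$. The moments are recovered from $(u,C)$ by
\begin{equation}\label{primitive}
\begin{gathered}
g=\frac{2Cu}{1-|u|^2},\qquad E=\frac{\tr C+2u\cdot g}{1-|u|^2},\\
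F=Eu+g,\qquad P=C+u\otimes g+g\otimes u+E\,u\otimes u .
\end{gathered}
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the quartic polynomial
\[
\Phi(u)=\frac14E(1+|u|^2)^2-(1+|u|^2)F\cdot u+u\cdot Pu ,
\]
which equals $\frac14\av{|m-u|^4f}$ when $W=\av{bf}$. Its gradient and Hessian are
\begin{align}
\nabla\Phi&=E(1+|u|^2)u-(1+|u|^2)F-2(F\cdot u)u+2Pu,\label{grad}\\
\nabla^2\Phi&=(\tr C)I+2C.\label{hess}
\end{align}
Taking the trace of \eqref{Qu} gives $Q^u_{ijj}-F_i=\partial_i\Phi$. So we are
looking for the critical points of $\Phi$. From \eqref{gC},
\begin{equation}\label{C-Sigma}
C=E\big(\Sigma+(u-v)\otimes(u-v)\big)\geqslant0,\qquad
\tr C=E\big(\sigma+|u-v|^2\big).
\end{equation}
Hence $\nabla^2\Phi$ is positive definite except possibly at $u=v$. Thus $\Phi$ is
strictly convex. It is coercive since $E>0$, so it has exactly one critical point.

Put $r=\sigma+|u-v|^2=1-2v\cdot u+|u|^2$. Then \eqref{grad} becomes
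\[
\nabla\Phi=E\big((rI+2\Sigma)u-rv\big).
\]
If $\sigma=0$, then $\Sigma=0$ and $u=v$ is the critical point. If $\sigma>0$, then
$r>0$, and the critical point satisfies \eqref{u-r}. Consequently
\begin{equation}\label{u-v}
u-v=-2(rI+2\Sigma)^{-1}\Sigma v,
\end{equation}
which gives \eqref{secular}. The function $\psi$ is nonincreasing on $(0,\infty)$, so
the positive solution is unique. The matrix $r(rI+2\Sigma)^{-1}$ has norm at most
one. This proves (i).

The point $u$ is bounded, and it is the unique zero of a function continuous in
$(u,W)$. Therefore it depends continuously on $W$. When $\sigma>0$, the Hessian
\eqref{hess} is invertible, and the implicit function theorem gives the rest of (ii).

For $W\in\cR$, we have $|u|\leqslant|v|<1$, and $C>0$ by \eqref{C-Sigma}. Finally,
\eqref{gC} and \eqref{grad} yield the identities
\[
\nabla\Phi=2Cu-(1-|u|^2)g,\qquad \tr C=(1-|u|^2)E-2u\cdot g .
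\]
With $\nabla\Phi=0$, they give \eqref{primitive}.
\end{proof}

\begin{definition}\label{def:closure}
We call $u(W)$ the center of $W$. The \emph{centered closure} is $Q(W)=Q^{u(W)}$ for
$W\in\cRb\setminus\{0\}$, and $Q(0)=0$.
\end{definition}

From now on, $C$ denotes the matrix \eqref{gC} at the center. By the uniqueness of
the center, the closure is homogeneous of degree one and equivariant under all
orthogonal transformations. The same uniqueness gives an exactness property.

\begin{proposition}\label{prop:exact}
Let $\mu$ be a nonzero nonnegative measure on the sphere whose third moments about
some point $u\in\bbR^d$ vanish, and let $W$ be its moments. Then $u=u(W)$, and the
third moment of $\mu$ equals $Q(W)$.
\end{proposition}

\begin{proof}
The third moment of $\mu$ is $Q^u$, and it satisfies \eqref{trace} because $|m|=1$.
Apply Proposition \ref{prop:center}.
\end{proof}

The Hessian \eqref{hess} degenerates at single beams. Nevertheless, the closure does
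not inherit this degeneracy.

\begin{theorem}\label{thm:lip}
The map $W\mapsto Q(W)$ is globally Lipschitz on $\cRb$, with a constant depending
only on $d$.
\end{theorem}

\begin{proof}
Let $c$ denote constants depending only on $d$, and let $W\in\cR$. For fixed $u$,
both $Q^u$ and $\nabla\Phi$ are linear in $W$, with coefficients bounded by $c$ since
$|u|\leqslant1$. Differentiating $\nabla\Phi=0$ and using \eqref{hess}, we get
\[
\|D_Wu\|\leqslant \frac{c}{\tr C}.
\]
On the other hand, \eqref{Qu} gives
\[
\frac{\partial Q^u_{ijk}}{\partial u_l}
=\delta_{il}C_{jk}+\delta_{jl}C_{ik}+\delta_{kl}C_{ij},
\]
whose norm is at most $c\,\tr C$ because $C\geqslant0$. By the chain rule,
$\|D_WQ\|\leqslant c$ on the convex set $\cR$. The map $Q$ is continuous on $\cRb$,
by Proposition \ref{prop:center}(ii) and the bound $|Q|\leqslant c|W|$. So the
Lipschitz estimate extends to $\cRb$.
\end{proof}

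\subsection{Ansatz and entropy}

For $|u|<1$ and $C>0$, define the smooth positive function
\begin{equation}\label{ansatz}
f_{u,C}(m)=\frac{d\,(1-|u|^2)}{\sqrt{\det C}}\;q(m)^{-(d+2)/2},\qquad
q(m)=(m-u)\cdot C^{-1}(m-u).
\end{equation}
We need the following integrals, which are derived in Appendix \ref{app:int}.

\begin{lemma}\label{lem:int}
For $|u|<1$ and $C>0$,
\begin{align}
\av{q^{-d/2}}&=\frac{\sqrt{\det C}}{1-|u|^2},&
\av{(m-u)\,q^{-d/2}}&=0,\label{int1}\\
\av{(m-u)^{\otimes2}q^{-(d+2)/2}}&=\frac{\sqrt{\det C}}{d\,(1-|u|^2)}\,C,&
\av{(m-u)^{\otimes3}q^{-(d+2)/2}}&=0.\label{int2}
\end{align}
\end{lemma}

\begin{theorem}\label{thm:ansatz}
The map $W\mapsto(u,C)$ is a bijection from $\cR$ onto $\{|u|<1\}\times\{C>0\}$. The
function $f_W=f_{u,C}$ satisfies
\begin{equation}\label{reproduce}
\av{bf_W}=W,\qquad \av{m^{\otimes3}f_W}=Q(W).
\end{equation}
For every $W\in\cRb$, there is a nonnegative measure with moments $(W,Q(W))$.
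\end{theorem}

\begin{proof}
Take any $|u|<1$ and $C>0$, and let $W'=\av{bf_{u,C}}\in\cR$. By \eqref{int2}, the
second moments of $f_{u,C}$ about $u$ equal $C$, and the third moments about $u$
vanish. Proposition \ref{prop:exact} shows that $W'$ has center $u$ and that
$f_{u,C}$ has third moment $Q(W')$. Thus the map is onto. It is one-to-one by
\eqref{primitive}. Hence $W'=W$ when $(u,C)$ comes from $W$, which proves
\eqref{reproduce}.

For $W\in\partial\cR$, take $W_n\in\cR$ converging to $W$. The measures with
densities $f_{W_n}$ have bounded mass, so a subsequence converges weakly. By Theorem
\ref{thm:lip}, the limit has moments $(W,Q(W))$.
\end{proof}

We now introduce the determinant entropy
\begin{equation}\label{H}
H(W)=\left(\frac{\det(d\,C)}{(1-|u|^2)^2}\right)^{1/(d+2)},\qquad W\in\cR,
\end{equation}
and the exponent $\theta=d/(d+2)$.

\begin{theorem}\label{thm:entropy}
The function $H$ has the following properties.
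\begin{enumerate}[(i)]
\item We have $\av{f_W^\theta}=H$ and $\av{mf_W^\theta}=Hu$. Every integrable
$f\geqslant0$ with $\av{bf}=W$ satisfies $\av{f^\theta}\leqslant H(W)$, with equality
only for $f=f_W$ a.e.
\item The Hessian of $H$ is negative definite on $\cR$. The gradient $\alpha=DH(W)$
is characterized by $\alpha\cdot b=\theta f_W^{\theta-1}$.
\item Setting $H=0$ on $\partial\cR$ gives a continuous function on $\cRb$.
\end{enumerate}
In particular, $-\ln H$ is a strictly convex barrier function on $\cR$.
\end{theorem}

\begin{proof}
Write $f_W=c_0\,q^{-(d+2)/2}$, where $c_0$ is the prefactor in \eqref{ansatz}. Then
$f_W^\theta=c_0^\theta q^{-d/2}$. By \eqref{int1},
\[
\av{f_W^\theta}=d\,c_0^{\theta-1}=H,\qquad \av{(m-u)f_W^\theta}=0 .
\]
Moreover, $\theta f_W^{\theta-1}=\theta c_0^{\theta-1}q$ is a polynomial of degree
two. So it equals $\alpha\cdot b$ for a unique $\alpha\in V$, which depends smoothly
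on $W$. The strict concavity of $s^\theta$ gives
\[
f^\theta\leqslant f_W^\theta+(\alpha\cdot b)(f-f_W),
\]
with equality only where $f=f_W$. The last term has zero average when $\av{bf}=W$.
This proves (i).

Differentiating $H=\av{f_W^\theta}$ and using \eqref{reproduce}, we find $DH=\alpha$.
Next, write $f_W=G(\alpha\cdot b)$ with $G(s)=(s/\theta)^{-(d+2)/2}$, and note that
$G'<0$. The matrix
\begin{equation}\label{A0}
A_0=\av{|G'(\alpha\cdot b)|\,b\otimes b}
\end{equation}
is positive definite on $V$. Differentiating $W=\av{b\,G(\alpha\cdot b)}$ shows that
$-A_0\,D\alpha$ is the identity. Therefore
\begin{equation}\label{D2H}
D^2H=D\alpha=-A_0^{-1},
\end{equation}
which proves (ii).

For (iii), let $W_0\in\partial\cR$ have energy density $E_0$. There is a nonzero
affine function $\ell$ such that $\ell^2=\beta\cdot b$ with $\beta\cdot W_0=0$. For
$\varepsilon>0$ and $W\in\cR$, H\"older's inequality gives
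\[
H(W)\leqslant\av{(\ell^2+\varepsilon)f_W}^{\theta}
\av{(\ell^2+\varepsilon)^{-d/2}}^{1-\theta}
=(\beta\cdot W+\varepsilon E)^\theta\av{(\ell^2+\varepsilon)^{-d/2}}^{1-\theta}.
\]
Since $(1-\theta)d/2=\theta$, we deduce
\[
\limsup_{W\to W_0}H(W)\leqslant
E_0^\theta\av{\Big(\frac{\varepsilon}{\ell^2+\varepsilon}\Big)^{d/2}}^{1-\theta}.
\]
As $\ell\ne0$ almost everywhere, the right-hand side tends to zero with
$\varepsilon$, by dominated convergence.
\end{proof}

\subsection{Lorentz covariance}

Given a closure, collect the moments into a symmetric tensor $S(W)$ on $\bbR^{1+d}$:
\[
S^{000}=E,\qquad S^{00i}=F_i,\qquad S^{0ij}=P_{ij},\qquad S^{ijk}=Q_{ijk}.
\]
For the moments of an intensity, $S=\av{(1,m)^{\otimes3}f}$. Free streaming gives the
equation $\partial_\lambda S^{\lambda\mu\nu}=0$, which is invariant under the
orthochronous Lorentz group, spatial reflections included. We call a closure
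\emph{Lorentz covariant} if the set $\{S(W)\mid W\in\cR\}$ is invariant under this
group.

\begin{theorem}\label{thm:lorentz}
The centered closure is Lorentz covariant, and no other closure is.
\end{theorem}

\begin{proof}
Regard $S$ as a cubic form on covectors. The covectors annihilating $(1,u)$ are
$(-a\cdot u,a)$ with $a\in\bbR^d$, and \eqref{Qu} gives
\[
S(-a\cdot u,a)=(Q-Q^u)_{ijk}\,a_ia_ja_k .
\]
Thus $Q=Q^u$ if and only if $S$ vanishes on the annihilator of $(1,u)$.

Let $\cG$ be the set of tensors $S(W)$ of the centered closure. Take $S\in\cG$ with
center $u$, and an orthochronous Lorentz transformation $\Lambda$. We have
$\Lambda(1,m)=\gamma(m)(1,m')$, where $\gamma>0$ and $m\mapsto m'$ is a
diffeomorphism of the sphere. By \eqref{reproduce} and a change of variables,
$\Lambda S$ is the moment tensor of a smooth positive function. So its lower moments
lie in $\cR$, and it satisfies \eqref{trace}. It also vanishes on the annihilator of
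$\Lambda(1,u)$, which is a positive multiple of some $(1,u')$. By Proposition
\ref{prop:center}, $\Lambda S$ belongs to $\cG$ and has center $u'$. This proves
covariance.

Since $|u|<1$, we can choose $\Lambda$ so that $u'=0$. Then $\Lambda S$ has $Q=0$,
and $F=0$ by \eqref{trace}. Hence each element of $\cG$ is a Lorentz image of a
tensor with $F=0$, $P>0$ and $Q=0$.

Now let $\cG'$ be the set of tensors of any covariant closure. When $F=0$, the
spatial inversion fixes $W$ and changes the sign of $Q$. So this closure has $Q=0$
whenever $F=0$. By the previous paragraph and the invariance of $\cG'$, we obtain
$\cG\subset\cG'$. Both sets are graphs over $\cR$, so they coincide.
\end{proof}

\textit{Remark.} The action on $S$ is the physical transformation law when $f$ is the
frequency integral of the intensity weighted by the photon energy. For other weights
it is a symmetry of the free streaming equations only. None of the other results
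depends on this interpretation.

\section{Moment system}\label{sec:system}

We consider the transfer equation with unit speed of light,
\begin{equation}\label{rte}
\partial_tf+m\cdot\nabla f=\kappa(\cK f-f),\qquad
\cK f(m)=\av{k(m\cdot m')f(m')}_{m'} .
\end{equation}
Here $\kappa\geqslant0$ is a constant, and the kernel $k\geqslant0$ is normalized by
$\cK1=1$. Absorption and emission would add affine source terms and do not affect the
closure.

The operator $\cK$ is symmetric. By the Funk--Hecke formula, it multiplies the
spherical harmonics of each degree by a constant. Hence $\av{b\,\cK f}=K\av{bf}$ for
a linear map $K$ on $V$. This map preserves $E$, and it sends $\cR$ into $\cR$ by
Theorem \ref{thm:ansatz}. The closed moment system is
\begin{equation}\label{system}
\partial_tW+\partial_i\cF_i(W)=\kappa(KW-W),\qquad
\cF_i(W)=\big((P_{ji})_j,\,(Q_{jki}(W))_{j,k}\big).
\end{equation}
By \eqref{trace}, it contains the conservation law $\partial_tE+\nabla\cdot F=0$.

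\begin{theorem}\label{thm:hyp}
The system \eqref{system} is symmetric hyperbolic on $\cR$, with symmetrizer $-D^2H$.
For every $W\in\cR$ and every unit vector $n$, the matrix $n_iD\cF_i(W)$ is
diagonalizable with real eigenvalues in $(-1,1)$. Every $C^1$ solution with values in
$\cR$ satisfies
\begin{equation}\label{Hlaw}
\partial_tH+\nabla\cdot(Hu)=\kappa\,DH(W)\cdot(KW-W)\geqslant0 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{reproduce}, $n_i\cF_i=\av{(n\cdot m)\,b\,G(\alpha\cdot b)}$. Differentiating
and using \eqref{D2H}, we get
\[
n_iD\cF_i=A_nA_0^{-1},\qquad
A_n=\av{(n\cdot m)\,|G'(\alpha\cdot b)|\,b\otimes b}.
\]
Thus $(-D^2H)\,n_iD\cF_i=A_0^{-1}A_nA_0^{-1}$ is symmetric. Also, $n_iD\cF_i$ is
similar to the symmetric matrix $A_0^{-1/2}A_nA_0^{-1/2}$. Since $|n\cdot m|<1$
almost everywhere, we have $-A_0<A_n<A_0$, which bounds the eigenvalues.

By Theorem \ref{thm:entropy},
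\[
D(Hu_i)=D\av{m_if_W^\theta}=\av{m_i(\alpha\cdot b)\,Df_W}=\alpha\cdot D\cF_i .
\]
The dot product of \eqref{system} with $\alpha=DH$ therefore gives the equality in
\eqref{Hlaw}. For the sign, we use Theorem \ref{thm:entropy}(i) and Jensen's
inequality:
\[
H(KW)\geqslant\av{(\cK f_W)^\theta}\geqslant\av{\cK(f_W^\theta)}
=\av{f_W^\theta}=H(W).
\]
The concavity of $H$ now yields
\begin{equation}\label{production}
DH(W)\cdot(KW-W)\geqslant H(KW)-H(W)\geqslant0 .\qedhere
\end{equation}
\end{proof}

In the sense of \cite{Gnedin2026}, the closure is therefore stable: the principal
part has no growing plane wave at any state in $\cR$, however close to a beam. At
boundary states with $\sigma>0$ the flux is still analytic, and by continuity the
eigenvalues are real and lie in $[-1,1]$. We do not assert diagonalizability there.

The classical theory of symmetric hyperbolic systems \cite{Majda1984} gives a unique
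local smooth solution for smooth periodic data with values in $\cR$. The barrier
property of $H$ controls how such a solution can approach $\partial\cR$.

\begin{theorem}\label{thm:invariant}
Let $W$ be a bounded, spatially periodic $C^1$ solution of \eqref{system} on $[0,T)$,
with values in $\cR$. If
\[
M=\int_0^T\|\nabla\cdot u(t)\|_{L^\infty}\dd t<\infty,
\]
then $W$ stays in a compact subset of $\cR$.
\end{theorem}

\begin{proof}
Along the trajectories of the $C^1$ field $u$, \eqref{Hlaw} gives
$\frac{\mathrm{d}}{\mathrm{d}t}H\geqslant-H\,\nabla\cdot u$. Hence
$H\geqslant e^{-M}\min_xH(W(0,x))>0$. By Theorem \ref{thm:entropy}(iii), a bounded
set on which $H$ has a positive lower bound is relatively compact in $\cR$.
\end{proof}

\section{Numerical methods}\label{sec:numerical}
\subsection{Evaluation of the closure}

If $\sigma=0$, then $u=v$ and nothing has to be solved. For $\sigma>0$, we solve
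\eqref{secular} by
\begin{equation}\label{iteration}
r_0=\sigma+|2\Sigma v|^{2/3},\qquad r_{j+1}=\sqrt{r_j\,\psi(r_j)},\qquad
u^{(j)}=r_j(r_jI+2\Sigma)^{-1}v .
\end{equation}
Each step requires one $d\times d$ linear solve.

\begin{theorem}\label{thm:iter}
For every $W\in\cRb\setminus\{0\}$ with $\sigma>0$ and every $j\geqslant0$,
\begin{equation}
|u^{(j)}-u|\leqslant2^{-j-1},\qquad |Q^{u^{(j)}}-Q(W)|\leqslant c\,2^{-j}E,
\end{equation}
where $c$ depends only on $d$.
\end{theorem}

\begin{proof}
Let $r$ solve \eqref{secular}, and put $y=u-v$ and $z=2\Sigma v$. Then
$r=\sigma+|y|^2$, and $z=-(rI+2\Sigma)y$ by \eqref{u-v}. Since
$0\leqslant\Sigma\leqslant\sigma I\leqslant rI$, we have
\[
|y|^3\leqslant r|y|\leqslant|z|\leqslant3r|y|\leqslant3r^{3/2}.
\]
It follows that $r\leqslant r_0\leqslant(1+3^{2/3})r\leqslant4r$.

Choose coordinates in which $2\Sigma=\mathrm{diag}(a_1,\dots,a_d)$. Then
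\[
\psi(s)=\sigma+\sum_i\frac{z_i^2}{(s+a_i)^2},\qquad
-2\psi(s)\leqslant s\psi'(s)\leqslant0 .
\]
In the variable $\eta=\ln s$, the iteration is
$\eta\mapsto\frac12\big(\eta+\ln\psi(e^\eta)\big)$. Its derivative lies in
$[-\frac12,\frac12]$, and $\ln r$ is a fixed point. Hence
$|\ln(r_j/r)|\leqslant2^{-j}\ln4$.

The derivative of $s/(s+a_i)$ with respect to $\ln s$ is $sa_i/(s+a_i)^2$, which lies
in $[0,\frac14]$. As $|v|\leqslant1$, we obtain
$|u^{(j)}-u|\leqslant2^{-j}(\ln4)/4\leqslant2^{-j-1}$. The second estimate follows
from \eqref{Qu}, because $|u^{(j)}|\leqslant1$ and $|u|\leqslant1$.
\end{proof}

Thus the number of steps needed for a given accuracy does not depend on the distance
from $W$ to $\partial\cR$.

\subsection{Full discretization}

Take a periodic Cartesian grid with spacing $h$, multi-indices $j$ and coordinate
vectors $e_i$. Let $\nu=\delta t/h$ and $\tau=\kappa\,\delta t$. We use the
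Lax--Friedrichs flux with unit speed and treat scattering implicitly:
\begin{subequations}\label{scheme}
\begin{align}
W_j^*&=(1-d\nu)W_j^n+\frac\nu2\sum_{i=1}^d
\Big[(W-\cF_i)^n_{j+e_i}+(W+\cF_i)^n_{j-e_i}\Big],\label{scheme1}\\
W_j^{n+1}&=W_j^*+\tau\big(KW_j^{n+1}-W_j^{n+1}\big).\label{scheme2}
\end{align}
\end{subequations}
The analysis follows the usual kinetic argument for entropy closures, see for
instance \cite{Hauck2011}. Here it also covers data on $\partial\cR$. We set $Hu=0$
at $W=0$.

\begin{theorem}\label{thm:scheme}
Assume $d\nu\leqslant1$ and $W_j^n\in\cRb$ for all $j$. For arbitrary
$\tau\geqslant0$, the scheme \eqref{scheme} has a unique solution, and
$W_j^{n+1}\in\cRb$. If all $W_j^n$ lie in $\cR$, so do all $W_j^{n+1}$. Moreover,
\begin{equation}\label{Hdiscrete}
H_j^{n+1}\geqslant(1-d\nu)H_j^n+\frac\nu2\sum_{i=1}^d
\Big[(H-Hu_i)^n_{j+e_i}+(H+Hu_i)^n_{j-e_i}\Big].
\end{equation}
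In particular, $\sum_jE_j^n$ is conserved and $\sum_jH_j^n$ is nondecreasing.
\end{theorem}

\begin{proof}
Suppose first that all $W_j^n\in\cR$, and let $f_j$ be the corresponding ansatz. By
\eqref{reproduce}, $W_j^*$ is the moment vector of
\[
f_j^*=(1-d\nu)f_j+\frac\nu2\sum_{i=1}^d
\big[(1-m_i)f_{j+e_i}+(1+m_i)f_{j-e_i}\big].
\]
For each $m$, this is a convex combination of positive numbers. So $W_j^*\in\cR$. By
Theorem \ref{thm:entropy}(i) and the concavity of $s^\theta$, the value
$H(W_j^*)\geqslant\av{(f_j^*)^\theta}$ is at least the right-hand side of
\eqref{Hdiscrete}.

The map $K$ sends the bounded set $\cRb\cap\{E=1\}$ into itself, and this set spans
$V$. Hence the powers of $K$ are bounded, and \eqref{scheme2} has the unique solution
\[
W_j^{n+1}=\frac1{1+\tau}\sum_{l=0}^\infty\Big(\frac\tau{1+\tau}\Big)^lK^lW_j^* .
\]
The first term lies in $\cR$ and the others lie in $\cRb$, so $W_j^{n+1}\in\cR$. By
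concavity and \eqref{production},
\[
H(W_j^*)\leqslant H(W_j^{n+1})
-\tau\,DH(W_j^{n+1})\cdot\big(KW_j^{n+1}-W_j^{n+1}\big)\leqslant H(W_j^{n+1}).
\]
This proves \eqref{Hdiscrete}. The functions $\cF_i$, $H$ and $Hu$ are continuous on
$\cRb$, so the case of data in $\cRb$ follows by approximation. The last assertion is
obtained by summing over $j$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Crossing beams}

Let $\mu=w_1\delta_{m_1}+w_2\delta_{m_2}$, with arbitrary unit vectors $m_1,m_2$ and
weights $w_1,w_2\geqslant0$, not both zero. Set
\[
u=\frac{w_1^{1/3}m_1+w_2^{1/3}m_2}{w_1^{1/3}+w_2^{1/3}} .
\]
Then $w_1^{1/3}(m_1-u)=-w_2^{1/3}(m_2-u)$, so the third moments about $u$ cancel. By
Proposition \ref{prop:exact}, the closure is exact for $\mu$.

Consequently, when $\kappa=0$, the moments of
\[
w_1(x-tm_1)\,\delta_{m_1}+w_2(x-tm_2)\,\delta_{m_2}
\]
form a weak solution of \eqref{system} for all nonnegative locally integrable
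profiles $w_1,w_2$. The two beams pass through each other without interaction.
Likewise, the vacuum field of two point sources at $x_1$ and $x_2$,
\[
\sum_{l=1}^2\frac{L_l}{|x-x_l|^{d-1}}\,\delta_{(x-x_l)/|x-x_l|},\qquad L_l\geqslant0,
\]
gives an exact steady solution away from the sources. This is the configuration used
in \cite{Gnedin2026} to display the artifacts of $M_1$.

\subsection{Slab geometry}

Let $d=3$, $F=E\,(v,0,0)$ and
$P=E\,\mathrm{diag}\big(p,\frac{1-p}2,\frac{1-p}2\big)$, with
$v^2\leqslant p\leqslant1$. The center is $(v+y,0,0)$. By \eqref{u-v}, the number $y$
is the unique real root of
\[
y^3+(1+2p-3v^2)\,y+2v(p-v^2)=0,
\]
so it is given by Cardano's formula. From \eqref{Qu} we have
$Q_{122}=Q_{133}=E(1-p)(v+y)/2$, and \eqref{trace} gives
\[
Q_{111}=E\big(v-(1-p)(v+y)\big).
\]
This equals $Ev^3$ when $p=v^2$, and $Ev$ when $p=1$. These are the values forced by
realizability.

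\subsection{Wave speeds at zero flux}

If $F=0$, then $u=0$ and $Q=0$, so the closure is exact for every even intensity.
Linearizing \eqref{grad} and \eqref{Qu} at such a state in $\cR$ gives
\begin{equation}\label{linear}
\delta Q_{ijk}=w_iP_{jk}+w_jP_{ik}+w_kP_{ij},\qquad w=(EI+2P)^{-1}\delta F .
\end{equation}
A plane wave with speed $\lambda$ in the direction $n$ satisfies
$\lambda\,\delta F=\delta P\,n$ and $\lambda\,\delta P=\delta Q\,n$. The nonzero
speeds therefore solve
\[
\lambda^2(EI+2P)\,w=(n\cdot Pn)\,w+2(n\cdot w)\,Pn .
\]
For $P=E\,\mathrm{diag}(p_1,\dots,p_d)$ and $n=e_1$, we find
\[
\lambda^2=\frac{3p_1}{1+2p_1}\qquad\text{and}\qquad
\lambda^2=\frac{p_1}{1+2p_j},\quad j=2,\dots,d .
\]
At the isotropic state with $d=3$, \eqref{linear} is the $P_2$ closure, with
$\lambda^2=3/5$ and $1/5$. As $p_1\to1$, all these speeds tend to the speed of light.

\section{Conclusion}\label{sec:conclusion}

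Requiring the third moments about a point to vanish defines a unique second-order
closure for radiative transfer. It is realizable, Lorentz covariant, Lipschitz up to
the boundary of the realizable cone, and exact for two beams. The resulting system is
symmetric hyperbolic on the whole open cone and has an explicit determinant entropy.
No quadrature or multidimensional optimization is needed, only one scalar root that
can be computed at uniform cost.

The entropy involved is a power entropy rather than the Boltzmann or Bose--Einstein
entropy. We have not compared the accuracy of the model with that of $M_2$ in
simulations, and we have not addressed boundary conditions or global weak solutions.
These questions, and the construction of similar closures at higher orders, are left
for future work.

\appendix
\section{Integrals over the sphere}\label{app:int}

We prove Lemma \ref{lem:int} by projecting the sphere from $u$ and pairing the two
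ends of each chord. This is the device in Newton's proof that a spherical shell
exerts no force in its interior.

For $\omega\in\bbS^{d-1}$, the ray from $u$ in the direction $\omega$ meets the
sphere at $m=u+\rho\,\omega$, where
\[
\rho=s-u\cdot\omega,\qquad s=\sqrt{1-|u|^2+(u\cdot\omega)^2}.
\]
The function $s$ is even in $\omega$, and
\begin{equation}\label{chord}
m\cdot\omega=s,\qquad \frac1\rho=\frac{s+u\cdot\omega}{1-|u|^2}.
\end{equation}
Since $m$ is the unit normal of the sphere, the surface elements are related by
$\mathrm{d}m=\rho^{d-1}\dd\omega/s$. Hence, if $\varphi$ is continuous and positively
homogeneous of degree $l$ on $\bbR^d\setminus\{0\}$, then
\[
\av{\varphi(m-u)}=\av{\varphi(\omega)\,\frac{\rho^{\,l+d-1}}{s}} .
\]
We use two special cases.
\begin{itemize}
\item If $\varphi$ is odd and $l=1-d$, the integrand $\varphi/s$ is odd. So
\begin{equation}\label{odd}
\av{\varphi(m-u)}=0 .
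\end{equation}
\item If $\varphi$ is even and $l=-d$, then \eqref{chord} gives
$1/(\rho s)=(1+u\cdot\omega/s)/(1-|u|^2)$. The odd part integrates to zero, so
\begin{equation}\label{even}
\av{\varphi(m-u)}=\frac{\av{\varphi(\omega)}}{1-|u|^2}.
\end{equation}
\end{itemize}

Let $A=C^{-1}$. The functions $x\,(x\cdot Ax)^{-d/2}$ and
$x^{\otimes3}(x\cdot Ax)^{-(d+2)/2}$ are odd and homogeneous of degree $1-d$. Thus
\eqref{odd} gives the two vanishing integrals in \eqref{int1} and \eqref{int2}.

For the other two, we integrate $e^{-x\cdot Ax}$ over $\bbR^d$ in polar coordinates
and compare with the case $A=I$. This gives
\[
\av{(\omega\cdot A\omega)^{-d/2}}=(\det A)^{-1/2}.
\]
Differentiating with respect to $A$, we obtain
\[
\av{\omega\otimes\omega\,(\omega\cdot A\omega)^{-(d+2)/2}}
=\frac1d(\det A)^{-1/2}A^{-1}.
\]
Both integrands are even and homogeneous of degree $-d$. Applying \eqref{even} to
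them completes the proof of Lemma \ref{lem:int}.

\end{document}
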